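\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Correspondences and uniformization by radicals]{Correspondences on a general curve and uniformization by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Brill--Noether inequality for correspondences between a very general curve and an arbitrary curve. With it we extend the theorems of Zariski and Guralnick--Magaard, which force large alternating groups into the monodromy of every function on a general curve, to all covers of that curve having moderate ramification or moderate degree.
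\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Enriques, Zariski \cite{Z} proved in 1926 that a very general curve $C$ of genus $g\geq 7$ cannot be solved by radicals: no map $C\to\bP^1$ has solvable monodromy. The reason is that such a map needs at least $3g$ branch points to account for the moduli of $C$. The same count, combined with the classification of finite simple groups, shows that for $g\geq 4$ every indecomposable map $C\to \bP^1$ has symmetric or alternating monodromy \cite{GN}, \cite{GM}, \cite{GS}. The symmetric group first occurs in degree $\lfloor\frac{g+3}{2}\rfloor$ and the alternating group in degree $2g+1$, see \cite{MV}. The alternating covers of minimal degree are the subject of the work of Farkas, Moschetti, Naranjo and Pirola \cite{FMNP}, which is our starting point.

\vskip 3pt

Zariski also asked whether $C$ can be solved by radicals after passing to a finite cover $\varphi:Z\to C$, and he expected that it cannot. The count of moduli says nothing here, because $Z$ may have arbitrarily large genus. Pirola and Schlesinger \cite{PS} showed that the problem is really different, by finding a curve of genus $7$ with no solvable map to $\bP^1$, but with a cover which has one. They report no progress on Zariski's question since it was raised.

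We prove the expected answer for every cover whose ramification per sheet is below a bound quadratic in $g$. There is no restriction on the degree of the cover, nor on the number, the order or the nesting of the radicals. The argument applies to many non-solvable groups as well. Let $\cG_4$ be the class of finite solvable groups, and for $k\geq 6$ let $\cG_k$ be the class of finite groups not having $A_{k+1}$ as a subquotient. Throughout the paper, $k=4$ or $k\geq 6$. For a finite map $f$ of smooth curves, $M_f$ is its monodromy group and $r_f$ is the degree of its ramification divisor.

\begin{thm}\label{main}
Let $C$ be a very general curve of genus $g\geq 2k-1$ and let $\varphi:Z\to C$ be a cover of degree $e$. If there is a cover $f:Z\to\bP^1$ with $M_f\in\cG_k$, then
$$r_\varphi\geq \frac{g(g+2-2k)}{5k}\, e.$$
In particular, if $g\geq 7$ and $r_\varphi<\frac{g(g-6)}{20}\,e$, then $Z$ has no solvable map to $\bP^1$.
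\end{thm}

The factor $g+2-2k$ is the negative of the Brill--Noether number $\rho(g,1,k)$. The hypothesis on the genus is therefore optimal: when $g\leq 2k-2$, the curve $C$ itself has a map of degree at most $k$ to $\bP^1$. For $g\geq 11$ and $k=\lfloor\frac{g+1}{2}\rfloor$, the theorem shows that the monodromy group of \emph{any} function on \emph{any} unramified cover of $C$ has the alternating group on $\lfloor\frac{g+3}{2}\rfloor$ letters as a subquotient. A pencil of minimal degree on $C$ shows that this number cannot be increased.

Our second result allows arbitrary ramification and bounds the degree instead.

\begin{thm}\label{maindeg}
Let $C$ be a very general curve of genus $g\geq 2$ and let $Z\to C$ be a cover of degree $e$. If there is a cover $f:Z\to\bP^1$ with $M_f\in\cG_k$, then $g\leq e(12e+5k)$.
\end{thm}

Zariski's question amounts to asking whether a quotient $C^m/G$, with $G\subseteq S_m$ solvable, can contain a rational curve. Rawson \cite{R} proved that these varieties are of general type for $G$ transitive and $g\geq 5$, and used Zariski's theorem to exclude the rational curves corresponding to $e=1$. In a quadratic range of $m$ we control all curves on them.

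\begin{cor}\label{hyp}
Let $C$ be a very general curve of genus $g$ and let $G\subseteq S_m$ belong to $\cG_k$. If $m<\frac{g(g+2-2k)}{10k}$, then $C^m/G$ is algebraically hyperbolic. In particular, it contains no rational or elliptic curves.
\end{cor}

For comparison, $C^m/S_m$ contains rational curves as soon as $m\geq \frac g2+1$.

\vskip 3pt

These results come from a substitute for the count of moduli. A \emph{correspondence of bidegree $(m,e)$} between curves $X$ and $C$ consists of a smooth, possibly disconnected, projective curve $Z$ and finite maps $\pi:Z\to X$ and $\varphi:Z\to C$, of degrees $m$ and $e$, such that $(\pi,\varphi)$ maps $Z$ birationally onto its image in $X\times C$.

\begin{thm}\label{BN}
Let $C$ be a very general curve of genus $g\geq 2$, let $X$ be any curve of genus $h$, and let $(Z,\pi,\varphi)$ be a correspondence of bidegree $(m,e)$ between them. If $\pi$ has $n$ distinct branch points, then
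\begin{equation}\label{ineq1}
2h-2+n\geq \frac{r_\pi}{2}+e(2g-1-m).
\end{equation}
If $m\geq 2$, then moreover
\begin{equation}\label{ineq2}
r_\varphi\geq em(g+2-2m)=-em\,\rho(g,1,m).
\end{equation}
\end{thm}

When $h=0$ and $e=1$, inequality (\ref{ineq1}) is Zariski's bound $n\geq 3g$, and (\ref{ineq2}) is the non-existence part of the Brill--Noether theorem for pencils. Equality holds in (\ref{ineq1}) for the covers counted by the Catalan numbers and for the odd covers of \cite{FMNP}. For $h=0$ and arbitrary $e$, it follows from (\ref{ineq1}) that $M_\pi\subseteq A_m$ forces $m\geq 2g$. Thus the degree $2g+1$ of the odd covers is minimal, up to one, even among correspondences.

\vskip 3pt

Theorem \ref{BN} is proved in Section \ref{sec:normal} by showing that the Schiffer variations of $C$ give rational sections, with few poles, which generically span the normal bundle of the correspondence. Bounding a normal bundle from below by deforming the ambient variety is the method of Clemens \cite{Cl}, Ein \cite{E} and Voisin \cite{V}, and the infinitesimal study of maps from a general curve goes back to \cite{AC}. In Section \ref{sec:ram} we deduce Theorem \ref{main} by applying Theorem \ref{BN} to a suitable set of at most $g$ sheets of $f$. Theorem \ref{maindeg} is proved in Section \ref{sec:deg}. The classification of finite simple groups is not used when $k=4$.

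We do not settle Zariski's question in full. For a given genus, it remains open for covers which have both large degree and large ramification per sheet. Remark \ref{limit} describes an obstacle to extending our method to them.

\section{Preliminaries}

We work over $\bC$. Curves are smooth, projective and connected unless stated otherwise. We write $J(C)$ for the Jacobian of $C$ and $C^{(m)}$ for its $m$th symmetric product.

\subsection{Very general curves}

A curve $C$ of genus $g\geq 2$ is \emph{very general} if its moduli point lies on no proper subvariety of $\cM_g$ defined over $\Qb$. From now on $C$ denotes such a curve. It satisfies the Brill--Noether theorem: if $C$ carries a $g^r_d$, then $(r+1)(g-d+r)\leq g$, see \cite{GH}. Furthermore $\mathrm{End}(J(C))=\bZ$, so that $J(C)$ is simple; see for instance \cite{CGT}. We need Zariski's count of moduli in the following form.

\begin{lem}\label{moduli}
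Let $Y\to X$ be a cover of a curve of genus $h$, having $n$ branch points. If there is a non-constant map $Y\to J(C)$, then $3h+n\geq 3g$.
\end{lem}
\begin{proof}
The curve $X$ and the branch points are defined over an algebraically closed subfield $F\subseteq\bC$ of transcendence degree at most $\max\{3h-3+n,1\}$, and then so is $Y$. Being simple, $J(C)$ is an isogeny factor of $J(Y)$. Abelian subvarieties, isogenies and polarizations of an abelian variety over $F$ are all defined over $F$. By Torelli's theorem the moduli point of $C$ is therefore $F$-rational, so $F$ has transcendence degree at least $3g-3\geq 3$.
\end{proof}

\subsection{Correspondences}

Let $(Z,\pi,\varphi)$ be a correspondence of bidegree $(m,e)$ between a curve $X$ of genus $h$ and $C$, and let $\overline Z\subseteq X\times C$ be its image. The Hodge index theorem gives $\overline Z^2\leq 2me$. By adjunction,
$$\deg K_Z\leq 2me+m(2h-2)+e(2g-2).$$
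The Hurwitz formula for $\pi$ and $\varphi$ turns this into the Castelnuovo--Severi inequalities
\begin{equation}\label{CS}
r_\pi\leq 2e(m+g-1)\qquad\mbox{and}\qquad r_\varphi\leq 2m(e+h-1).
\end{equation}
The fibres of $\overline Z$ over $X$ define a non-constant map $X\to C^{(m)}$. If $\pi$ factors through a cover $X'\to X$, then $Z$ is also a correspondence between $X'$ and $C$.

\subsection{Primitive groups}

The classes $\cG_4\subseteq\cG_6\subseteq\cG_7\subseteq\cdots$ are closed under taking subquotients. If a cover $f$ is written as a composition of indecomposable covers, the monodromy group of each of these is primitive and is a subquotient of $M_f$. For $\sigma\in S_q$, let $\ind(\sigma)$ be $q$ minus the number of cycles of $\sigma$. This is the contribution to the Hurwitz formula of a branch point with local monodromy $\sigma$.

We use the following theorem of Liebeck and Saxl \cite{LS}, later refined in \cite{GM}. \emph{If a primitive group $H\subseteq S_q$ contains a non-identity element moving fewer than $q/3$ points, then $(A_\ell)^d\subseteq H\subseteq S_\ell\wr S_d$ for some $\ell\geq 5$ and $d\geq 1$, with the product action on $d$-tuples of $t$-element subsets of $\{1,\ldots,\ell\}$, where $1\leq t<\ell$.}

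\begin{lem}\label{group}
Let $H\subseteq S_q$ be a primitive group in $\cG_k$ and let $\sigma\in H$ have order $o>1$. Then $\sigma$ moves at least $2q/k$ points, and
$$\ind(\sigma)\geq \frac{2q}{k}\Bigl(1-\frac1o\Bigr)\geq\frac qk.$$
\end{lem}
\begin{proof}
A primitive solvable group consists of affine transformations of a finite vector space. A non-identity element fixes at most half of the points, which proves the first claim for $k=4$.

For $k\geq 6$ we may assume that $H$ is one of the groups in the theorem of Liebeck and Saxl, and then $\ell\leq k$. If $\sigma$ permutes the $d$ coordinates non-trivially, it fixes at most half of the points. Otherwise it acts on some coordinate through a permutation taking $a$ to $b$, where $a\neq b$. This permutation moves every subset containing exactly one of $a$ and $b$. The proportion of such subsets is $\frac{2t(\ell-t)}{\ell(\ell-1)}\geq \frac2\ell\geq\frac2k$.

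The number of cycles of $\sigma$ is the average number of fixed points of its $o$ powers. The bound on $\ind(\sigma)$ follows by applying the first claim to the $o-1$ non-trivial ones.
\end{proof}

\subsection{Derivations and Schiffer variations}\label{subsec:der}

It is convenient to express first order deformations by derivations of the field $\bC$, as in \cite{B}, since such a derivation deforms all complex curves and all maps between them at once.

Let $\partial\in\Der(\bC)$ be a derivation of the field $\bC$ and let $Y$ be a curve. Two extensions of $\partial$ to $\bC(Y)$ differ by a rational vector field. An extension is \emph{regular} at $y\in Y$ if it preserves $\cO_{Y,y}$. If $t\in\cO_{Y,y}$ is a local parameter, there is a unique extension $\partial^{(t)}$ with $\partial^{(t)}t=0$. It is regular at $y$, because $t$ is \'etale there. The order of the pole at $y$ of an arbitrary extension $\delta$ is that of the vector field $\delta-\partial^{(t)}$.

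\begin{lem}\label{lift}
Let $\pi:Z\to X$ be a cover and let $t$ be a local parameter at $x\in X$. The unique extension of $\partial^{(t)}$ to $\bC(Z)$ is regular at every point of $\pi^{-1}(x)$.
\end{lem}
\begin{proof}
At a point of $\pi^{-1}(x)$ write $t=uw^a$, where $w$ is a local parameter and $u$ is a unit. The extension in question is
$$\partial^{(w)}-\frac{\partial^{(w)}t}{dt/dw}\cdot\frac{d}{dw}.$$
Here $\partial^{(w)}t=w^a\,\partial^{(w)}u$ vanishes to order at least $a$, whereas $dt/dw$ vanishes to order $a-1$.
\end{proof}

The differences between regular extensions of $\partial$ on the members of an affine cover of $Y$ define the Kodaira--Spencer class $\kappa_Y(\partial)\in H^1(Y,T_Y)$. On a very general curve, every Schiffer variation arises in this way.

\begin{lem}\label{schiffer}
For every $c\in C$ there is a derivation $\partial_c\in\Der(\bC)$ with an extension $\delta_c$ to $\bC(C)$ which is regular on $C\setminus\{c\}$ and has a pole of order exactly one at $c$.
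\end{lem}
\begin{proof}
Write $C$ as the fibre over $s\in S(\bC)$ of a family of curves defined over $\Qb$, whose base $S$ is irreducible and \'etale over the moduli stack. Since $C$ is very general, $s$ is given by an embedding $\Qb(S)\subseteq\bC$. Every derivation from $\Qb(S)$ to $\bC$ extends to $\bC$, so the restriction map $\Der(\bC)\to T_s(S_\bC)$ is surjective. Its composition with the Kodaira--Spencer isomorphism $T_s(S_\bC)\cong H^1(C,T_C)$ is $\kappa_C$, which is thus surjective.

Let $U$ be an affine neighbourhood of $c$, let $V:=C\setminus\{c\}$, and let $v$ be a vector field which is regular on $U\cap V$ and has a simple pole at $c$. Choose $\partial_c$ such that $\kappa_C(\partial_c)$ is the class of the \v{C}ech cocycle $v$. Then $\partial_c$ has extensions $\delta_U$ and $\delta_V$, regular on $U$ and $V$ respectively, with $\delta_V-\delta_U=v$. We take $\delta_c:=\delta_V$.
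\end{proof}

\section{The normal bundle of a correspondence}\label{sec:normal}

In this section we prove Theorem \ref{BN}. We fix a correspondence $(Z,\pi,\varphi)$ of bidegree $(m,e)$ between $X$ and $C$, and denote by $B\subseteq X$ the reduced branch divisor of $\pi$, which has degree $n$. We write $\bC(Z)$ for the product of the function fields of the components of $Z$. By Riemann--Roch, the rank $m$ vector bundle $E:=\pi_*\varphi^*T_C$ on $X$ has degree
$$\deg E=-e(2g-2)-\frac{r_\pi}{2}.$$
A local vector field on $X$ vanishing along $B$ lifts to a regular vector field on $Z$. Applying $d\varphi$, we obtain an injective map of sheaves $T_X(-B)\to E$. Let $L\subseteq E$ be the line subbundle it spans. We call $N:=E/L$ the \emph{normal bundle} of the correspondence. It has rank $m-1$, and since $\deg L\geq 2-2h-n$,
\begin{equation}\label{degN}
\deg N\leq 2h-2+n-e(2g-2)-\frac{r_\pi}{2}.
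\end{equation}
For $c\in C$, let $F_c:=\pi_*\varphi^*(c)$, which is an effective divisor of degree $e$ on $X$.

\begin{prop}\label{span}
There are sections $\nu_c\in H^0\bigl(X,N(F_c)\bigr)$, indexed by $c\in C$, which span the generic fibre of $N$. In particular, $\deg N\geq -(m-1)e$.
\end{prop}
\begin{proof}
Fix $c\in C$ and take $\partial_c$ and $\delta_c$ as in Lemma \ref{schiffer}. Choose any extension $\delta$ of $\partial_c$ to $\bC(X)$, and use the same letter for its unique extension to $\bC(Z)$. The map
$$\widetilde\nu:=\varphi^*\circ\delta_c-\delta\circ\varphi^*:\ \bC(C)\longrightarrow\bC(Z)$$
is a derivation vanishing on $\bC$. Hence it is a rational section of $\varphi^*T_C$, or equivalently of $E$. Changing $\delta$ by a rational vector field on $X$ changes $\widetilde\nu$ by a rational section of $L$. The image $\nu_c$ of $\widetilde\nu$ in the generic fibre of $N$ is therefore independent of $\delta$.

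\vskip 3pt

To find the poles of $\nu_c$, fix $x\in X$ and take $\delta=\partial_c^{(t)}$, where $t$ is a local parameter at $x$. By Lemma \ref{lift}, the term $\delta\circ\varphi^*$ is regular along $\pi^{-1}(x)$. Thus near this fibre $\widetilde\nu$ is a regular section of $\varphi^*\bigl(T_C(c)\bigr)$. Since $\varphi^*(c)\leq\pi^*F_c$, it is a regular section of $E(F_c)$ near $x$. As $x$ was arbitrary, $\nu_c\in H^0\bigl(X,N(F_c)\bigr)$.

\vskip 3pt

Let $N'\subseteq N$ be the subbundle whose generic fibre is spanned by all the $\nu_c$. Choose a general point $x\in X$. Then $\pi^{-1}(x)$ consists of $m$ distinct points $z_1,\ldots,z_m$, at which $\varphi$ is unramified. The points $c_i:=\varphi(z_i)$ are distinct, because $(\pi,\varphi)$ is birational onto its image. The fibre of $E$ at $x$ is
$$E_x=T_{c_1}C\oplus\cdots\oplus T_{c_m}C.$$
Take $c=c_i$ and choose $\delta$ as in the previous paragraph. Then $\widetilde\nu$ has a pole of order exactly one at $z_i$ and is regular at $z_j$ for $j\neq i$. Hence $t\widetilde\nu$ is a regular section of $E$ near $x$, whose value at $x$ spans the $i$th summand. Its image in $N$ is a section of $N'$. It follows that $N'_x$ contains the image of each summand of $E_x$, so $N'=N$.

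Choosing $m-1$ generically independent sections among the $\nu_c$, we obtain an injective map to $N$ from a direct sum of $m-1$ line bundles of degree $-e$. This gives the last claim.
\end{proof}

\noindent\emph{Proof of Theorem \ref{BN}.}
Inequality (\ref{ineq1}) follows from (\ref{degN}) and Proposition \ref{span}. Since $n\leq r_\pi$, it implies
\begin{equation}\label{ineq3}
2h-2\geq e(2g-1-m)-\frac{r_\pi}{2}.
\end{equation}
Assume $m\geq 2$. Using the Hurwitz formula, then (\ref{ineq3}) and then (\ref{CS}), we find
\begin{align*}
e(2g-2)+r_\varphi&=m(2h-2)+r_\pi\ \geq\ em(2g-1-m)-\frac{m-2}{2}\,r_\pi\\
&\geq em(2g-1-m)-e(m-2)(m+g-1)\\
&=e(2g-2)+em(g+2-2m).
\end{align*}
This is (\ref{ineq2}).
\hfill $\Box$

\begin{cor}\label{genus}
In the situation of Theorem \ref{BN}, the following hold.
\begin{enumerate}[(i)]
\item $2h-2\geq e(g-2m)$.
\item If no local monodromy of $\pi$ is a transposition, then $2h-2\geq e(2g-1-m)$.
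\end{enumerate}
\end{cor}
\begin{proof}
For (i), combine (\ref{ineq3}) with (\ref{CS}). In case (ii) we have $n\leq r_\pi/2$, and we apply (\ref{ineq1}).
\end{proof}

\section{Monodromy on covers of a general curve I: bounding the ramification}\label{sec:ram}

In this section we assume $g\geq 2k-1$ and set $\beta:=g+2-2k$. Thus $g\geq 7$ and $1\leq\beta\leq g-6$. Theorem \ref{main} and Corollary \ref{hyp} both follow from the next statement, in which the curve $X$ is arbitrary.

\begin{thm}\label{general}
Let $(Z,\pi,\varphi)$ be a connected correspondence of bidegree $(m,e)$ between a curve $X$ and $C$. If $m>g/3$ and $M_\pi\in\cG_k$, then $r_\varphi\geq \frac{g\beta}{5k}\,e$.
\end{thm}

Theorem \ref{BN} gives no information once $m$ is much larger than $g$. We get around this by applying it to only some of the sheets of $\pi$. Write $\pi$ as a composition of indecomposable covers
$$Z=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_\ell=X.$$
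Let $i$ be the largest index such that $d:=\deg(Z\to X_i)\leq g/3$. As $m>g/3$, we have $i<\ell$. Let $q$ be the degree of $X_i\to X_{i+1}$, so that $dq>g/3$, and let $R$ be the degree of the ramification divisor of $Z\to X_i$. We write $h_i$ and $h_{i+1}$ for the genera of $X_i$ and $X_{i+1}$.

Let $Y\to X_{i+1}$ be the Galois closure of $X_i\to X_{i+1}$. There are $q$ distinct maps $\psi_1,\ldots,\psi_q:Y\to X_i$ over $X_{i+1}$, all of the same degree $a$. The hypothesis on the monodromy enters through the following bound on the genus of $Y$.

\begin{lem}\label{closure}
One has $2g(Y)-2\leq \frac{3k}{4}\,a\,(2h_i-2)$.
\end{lem}
\begin{proof}
Set $s:=\sum_b\bigl(1-\frac{1}{o_b}\bigr)$, where $b$ runs over the branch points of $X_i\to X_{i+1}$ and $o_b$ is the order of the local monodromy at $b$. The Hurwitz formula and Lemma \ref{group} give
$$2g(Y)-2=aq\,(2h_{i+1}-2+s)\qquad\mbox{and}\qquad 2h_i-2\geq q\Bigl(2h_{i+1}-2+\frac{2s}{k}\Bigr).$$
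If $h_{i+1}\geq 1$, the claim follows, even with $\frac k2$ in place of $\frac{3k}4$.

If $h_{i+1}=0$, we must show that $s-2\leq\frac{3k}{4}\bigl(\frac{2s}{k}-2\bigr)$, that is, $s\geq 3k-4$. Since $d\leq g/3$, the curve $C$ carries no $g^1_d$. Hence the composition $X_i\to C^{(d)}\to J(C)$ is non-constant. By Lemma \ref{moduli}, the cover $X_i\to X_{i+1}$ has at least $3g$ branch points. Therefore $s\geq\frac{3g}{2}\geq 3k-\frac32$.
\end{proof}

\begin{lem}\label{sheets}
Let $p=jd$, where $1\leq j\leq q$. Then
\begin{equation}\label{keyineq}
e(2g-2)+r_\varphi\geq \frac{4p}{3k}\Bigl(e(2g-1-p)-\frac R2\Bigr)+R.
\end{equation}
\end{lem}
\begin{proof}
Let $W_\alpha$ be the normalization of the pull-back of $Z\to X_i$ under $\psi_\alpha$. The disjoint union of $W_1,\ldots,W_q$ is the normalization of $Y\times_{X_{i+1}}Z$. It maps birationally onto its image in $Y\times C$, because $Z$ is a correspondence between $X_{i+1}$ and $C$. Hence $W:=W_1\sqcup\ldots\sqcup W_j$ is a correspondence of bidegree $(p,jae)$ between $Y$ and $C$.

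At a point of $Y$ where $\psi_\alpha$ has ramification index $u$, a point of $Z$ of index $v$ over $X_i$ gives rise to $\gcd(u,v)$ points of $W_\alpha$. Together they contribute $v-\gcd(u,v)\leq v-1$ to the ramification of $W_\alpha\to Y$. Thus the ramification divisor of $W\to Y$ has degree at most $jaR$. Inequality (\ref{ineq3}), applied to $W$, yields
$$2g(Y)-2\geq ja\Bigl(e(2g-1-p)-\frac R2\Bigr).$$
We conclude using Lemma \ref{closure} and the equality $e(2g-2)+r_\varphi=d(2h_i-2)+R$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{general}.}
Set $r:=r_\varphi/e$. We distinguish three cases, according to the size of $d$.

\vskip 4pt

\noindent{\bf (i)} Assume $d\geq 2$ and $d\geq\frac{3\beta}{5k}$. We apply (\ref{ineq2}) to $Z$, regarded as a correspondence between $X_i$ and $C$. Since $d\leq g/3$, we get
$$r\geq d(g+2-2d)\geq\frac{dg}{3}\geq\frac{g\beta}{5k}.$$

\vskip 4pt

\noindent{\bf (ii)} Assume $2\leq d<\frac{3\beta}{5k}$. Then $d<\frac{3g}{20}$. Also $\beta>\frac{10k}{3}$, so that $g=\beta+2k-2>4k$. Let $p$ be the least multiple of $d$ exceeding $g/3$. Then $p\leq dq$ and $\frac g3<p<\frac{29g}{60}$.

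The right hand side of (\ref{keyineq}) is an affine function of $R$, and $0\leq R\leq 2e(d+g-1)$ by (\ref{CS}). Evaluating at the two ends of this interval, we obtain
$$r\geq\min\Bigl\{\frac{4p(2g-1-p)}{3k}-(2g-2),\ \ \frac{4p(g-d-p)}{3k}+2d\Bigr\}.$$
In our range of $p$ we have $p(2g-1-p)\geq\frac g3\bigl(\frac{5g}{3}-1\bigr)\geq\frac{g^2}{2}$. The first term is therefore at least $\frac gk\bigl(\frac{2g}{3}-2k\bigr)$. This is at least $\frac{g\beta}{5k}$ provided $7g\geq 24k+6$, which holds because $g>4k$.

For the second term, note that $p(g-d-p)\geq p\bigl(\frac{17g}{20}-p\bigr)\geq\frac{g^2}{6}$. By concavity, it suffices to check the last inequality at $p=\frac g3$ and $p=\frac{29g}{60}$. The second term is thus at least $\frac{2g^2}{9k}>\frac{g\beta}{5k}$.

\vskip 4pt

\noindent{\bf (iii)} Assume $d=1$. Then $Z=X_i$ is a correspondence of bidegree $(q,e)$ between $X_{i+1}$ and $C$, with primitive monodromy. We have $q>g/3$ and $R=0$.

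If $q\leq k$, then (\ref{ineq2}) gives $r\geq q\beta\geq\frac{g\beta}{3}$.

If $k<q\leq g$, then by Lemma \ref{group} the monodromy group of $Z\to X_{i+1}$ contains no transposition. Corollary \ref{genus} (ii) and the Hurwitz formula give
$$r\geq q(2g-1-q)-(2g-2)=(q-1)(2g-2-q)\geq\frac q2\,(g-2)\geq\frac{g\beta}{6}.$$

If $q>g$, we take $p=g$ in Lemma \ref{sheets}. Since $4g-6k=3\beta+g-6$, we find
$$r\geq\frac{4g(g-1)}{3k}-(2g-2)=\frac{(g-1)(4g-6k)}{3k}\geq\frac{(g-1)\beta}{k}.$$
Each of these three bounds is at least $\frac{g\beta}{5k}$.
\hfill $\Box$

\vskip 6pt

\noindent\emph{Proof of Theorem \ref{main}.}
We replace $Z$ by the normalization of its image in $\bP^1\times C$. This replaces $M_f$ by a quotient and, by the Hurwitz formula, does not increase the ratio $r_\varphi/e$. Now $(Z,f,\varphi)$ is a connected correspondence between $\bP^1$ and $C$. Corollary \ref{genus} (i) shows that $\deg f>g/2$, so Theorem \ref{general} applies.
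\hfill $\Box$

\vskip 6pt

\noindent\emph{Proof of Corollary \ref{hyp}.}
The hypothesis on $m$ implies $\beta\geq 1$. Let $H$ be the pull-back of the ample divisor $c+C^{(m-1)}$ under the finite map $C^m/G\to C^{(m)}$. We must find $\epsilon>0$ such that $2h-2\geq\epsilon\deg(u^*H)$ for every non-constant map $u:X\to C^m/G$ from a curve of genus $h$.

The map $u$ determines an effective divisor on $X\times C$, of degree $m$ over $X$ and of degree $\deg(u^*H)$ over $C$. One of its reduced components gives a connected correspondence $(Z,\pi,\varphi)$ of bidegree $(m',e')$, where $m'\leq m$ and $e'\geq\deg(u^*H)/m$. The map $u$ lifts to $C^m$ over a Galois cover of $X$ whose group is a subquotient of $G$. Over this cover $\pi$ splits completely, so $M_\pi\in\cG_k$.

If $m'\leq g/3$, then $2h-2\geq\frac g3\,e'$ by Corollary \ref{genus} (i). Otherwise, Theorem \ref{general} and the second inequality in (\ref{CS}) give
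$$2h-2\geq\frac{r_\varphi}{m'}-2e'\geq\Bigl(\frac{g\beta}{5km}-2\Bigr)e'.$$
The last coefficient is positive by hypothesis.
\hfill $\Box$

\begin{rem}\label{limit}
For $m$ distinct non-constant maps $\varphi_1,\ldots,\varphi_m:X\to C$, Corollary \ref{genus} (ii) reads $2h-2\geq(2g-1-m)\sum\deg\varphi_i$. The term $-m$ is what confines the argument above to about $g$ sheets. One might hope to replace $2g-1-m$ by a positive constant independent of $m$. This is impossible, by a device familiar from the study of similar configurations in the plane \cite{EE}.

Let $u:C\to\bP^1$ be a cover with branch locus $B\subseteq\bC$, and fix $M\geq 1$. Let $T$ be a large box in the free abelian group generated by $B$. The $M|T|$ covers $au+\tau$, where $1\leq a\leq M$ and $\tau\in T$, are then all branched inside a set $\Sigma$ with $|\Sigma|\leq 2|T|$. Let $w:X\to\bP^1$ be a cover which is unramified outside $\Sigma$ and dominates all of them. We obtain $M|T|$ distinct maps $X\to C$, each of degree $\deg w/\deg u$, whereas $2h-2\leq 2|T|\deg w$. The ratio between $2h-2$ and the sum of their degrees is at most $\frac{2\deg u}{M}$.
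\end{rem}

\section{Monodromy on covers of a general curve II: bounding the degree}\label{sec:deg}

The proof of Theorem \ref{maindeg} requires two further estimates. The first is a consequence of the classical theory of valence. For closely related results on self-correspondences, see \cite{LM}.

\begin{lem}\label{valence}
Let $\Gamma\subseteq C\times C$ be an irreducible, possibly singular, curve which dominates both factors and is not the diagonal. Then its degree $d$ over the first factor is at least $g/2$.
\end{lem}
\begin{proof}
For $p\in C$, let $\Gamma(p)$ be the corresponding divisor of degree $d$ on the second factor. It varies with $p$, and for general $p$ it does not contain $p$. Since $\mathrm{End}(J(C))=\bZ$, there is an integer $\gamma$ such that $A:=\cO_C\bigl(\Gamma(p)+\gamma p\bigr)$ is independent of $p$. Recall that at a general point, the vanishing orders of the sections of a line bundle are consecutive integers starting from $0$.

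If $\gamma=0$, then $h^0(A)\geq 2$, so $d\geq\frac g2+1$.

If $\gamma>0$, then $A$ has a section vanishing to order $\gamma$ at a general point, so $h^0(A)\geq\gamma+1$. As $\deg A=d+\gamma$, the Brill--Noether theorem gives $(\gamma+1)(g-d)\leq g$. Hence $d\geq g/2$.

If $\gamma<0$, we use that a general $p$ is not a base point of $|\Gamma(p)|$. By Riemann--Roch,
$$h^0\bigl(K_C\otimes A^{-1}((\gamma+1)p)\bigr)=h^0\bigl(K_C\otimes A^{-1}(\gamma p)\bigr).$$
For general $p$ this forces both sides to vanish. Thus the effective divisor $\Gamma(p)$ is non-special, and $d\geq g$.
\end{proof}

The second estimate is an upper bound of Castelnuovo type for the genus of a curve in a symmetric product. It does not use the generality of $C$.

\begin{lem}\label{castelnuovo}
Let $(Z,\pi,\varphi)$ be a connected correspondence of bidegree $(m,e)$ between a curve $X$ of genus $h$ and $C$. If $X\to C^{(m)}$ is birational onto its image, then
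$$m(2h-2)\leq e^2(4m+2g-2).$$
\end{lem}
\begin{proof}
Let $T\to C$ be the Galois closure of $\varphi$, let $b$ be its degree, and let $\tau_1,\ldots,\tau_e:T\to Z$ be the distinct maps over $C$. Each of them has degree $b/e$. Let $D_i\subseteq T\times C$ be the pull-back of $\overline Z\subseteq X\times C$ under $(\pi\circ\tau_i)\times\mathrm{id}_C$. This is a reduced divisor, finite of degree $m$ over $T$. A component of $D_i$ of degree $s$ over $T$ has degree $sb/e$ over $\overline Z$, hence degree $sb$ over the second factor $C$.

Fix $i\neq j$. Since $(\pi,\varphi)$ is birational onto its image, $\pi\circ\tau_i\neq\pi\circ\tau_j$. By the hypothesis on $X\to C^{(m)}$, it follows that $D_i\neq D_j$. Write $D_i=D+A$ and $D_j=D+A'$, where $A$ and $A'$ are effective and have no common component. Both have bidegree $(s,sb)$, for some $1\leq s\leq m$.

Adjunction and the Hurwitz formula for the normalization of $A$ over $T$ give $A^2\geq -sb(2g-2)$, and similarly for $A'$. The Hodge index theorem gives $(A+A')^2\leq 8s^2b$. Therefore
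$$A\cdot A'\leq sb\,(4m+2g-2).$$
Let $E_{ij}\subseteq T$ be the divisor along which $\tau_i$ and $\tau_j$ agree scheme-theoretically. The relative Cartier divisors $D_i$ and $D_j$ have the same restriction to $E_{ij}\times C$, hence so do $A$ and $A'$. Thus $A\cap A'$ contains a subscheme of length $s\deg E_{ij}$, and
$$\deg E_{ij}\leq b\,(4m+2g-2).$$

In local coordinates in which $\varphi$ is a power map, one sees that $\sum_{j\neq i}E_{ij}$ is the pull-back under $\tau_i$ of the ramification divisor of $\varphi$. Hence $r_\varphi\leq e(e-1)(4m+2g-2)$. The lemma follows, since $m(2h-2)\leq e(2g-2)+r_\varphi$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{maindeg}.}
Replacing $Z$ by the normalization of its image in $\bP^1\times C$, which does not increase $e$, we may assume that $Z$ is a correspondence. As $Z$ is not rational, $\deg f\geq 2$. Thus $f$ factors through an indecomposable cover $Z\to X_1$ of some degree $q\geq 2$. Its monodromy group $H\subseteq S_q$ is primitive and belongs to $\cG_k$.

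Let $X$ be the normalization of the image of $X_1\to C^{(q)}$, let $h$ be its genus, and set $a:=\deg(X_1\to X)$. The tautological divisor on $X\times C$ pulls back to the image of $Z$ in $X_1\times C$, so it is reduced and irreducible. Its normalization is a connected correspondence $(Z',\pi',\varphi')$ of bidegree $(q,e')$, where $e'=e/a$. By Lemma \ref{castelnuovo},
\begin{equation}\label{upper}
2h-2\leq (e')^2\Bigl(4+\frac{2g}{q}\Bigr).
\end{equation}

\vskip 4pt

\noindent{\bf (i)} Assume $q\leq g/4$. Corollary \ref{genus} (i) and (\ref{upper}) give $\frac g2\,e'\leq\frac{3g}{q}(e')^2$, that is, $q\leq 6e'$. A component of $Z'\times_XZ'$ other than the diagonal maps onto a curve $\Gamma\subseteq C\times C$ as in Lemma \ref{valence}, of degree at most $(q-1)e'$ over the first factor. Hence $g\leq 2qe'\leq 12e^2$.

\vskip 4pt

\noindent{\bf (ii)} Assume $q>g/4$. The group $H':=M_{\pi'}\subseteq S_q$ contains $H$ with index at most $a$, so it is primitive. We claim that $H'\in\cG_{k'}$, where $k':=\max\{k,6,a\}$. Otherwise, a subgroup of index at most $a$ in $A_{k'+1}$ would be a subquotient of $H$. But $A_{k'+1}$ has no proper subgroup of index at most $k'$, and $H\in\cG_k\subseteq\cG_{k'}$. This proves the claim.

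Note that $k'e'\leq\max\{k,6\}\,e\leq\frac32ke$. By Lemma \ref{group} and (\ref{CS}), the number $n$ of branch points of $\pi'$ satisfies
$$n\leq\frac{k'}{q}\,r_{\pi'}\leq 2k'e'\Bigl(1+\frac gq\Bigr)\leq 10k'e'\leq 15ke.$$
From (\ref{upper}) we get $3h-3\leq 18e^2$. Since $Z'$ dominates $C$, Lemma \ref{moduli} yields
$$3g-3\leq 3h-3+n\leq 18e^2+15ke.$$
Therefore $g\leq 6e^2+5ke+1\leq e(12e+5k)$.
\hfill $\Box$

\end{document}
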